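\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremnn}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Spec}{\operatorname{Spec}}
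\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Multiplicity free symplectic orbifolds and labeled polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first describe the local structure of multiplicity free Hamiltonian
actions of a compact connected Lie group on symplectic orbifolds.

We then show that a compact multiplicity free orbifold is determined by
its moment polytope, its principal isotropy group and one positive
integer for each facet, and we decide which such data occur. This
contains both the Lerman--Tolman classification of toric orbifolds and
the Knop--Losev classification of multiplicity free manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is Hamiltonian actions on symplectic orbifolds
whose reduced spaces are all points. These actions are called
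multiplicity free. They are the non-abelian counterpart of completely
integrable torus actions.

Delzant's classification of symplectic toric manifolds \cite{D1} has
been extended in two main directions. Lerman and Tolman \cite{LT} kept
the torus and allowed orbifolds; the new invariant is an integer on each
facet of the moment polytope. Knop \cite{Kn11} kept manifolds and allowed
any compact connected group. Using a theorem of Losev \cite{Lo}, he
proved Delzant's conjecture that the polytope and the principal isotropy
group are complete invariants; earlier cases include \cite{D2,W}.
Other work treats non-compact toric manifolds \cite{KL}, toric stacks
\cite{LM,Ho}, group valued moment maps \cite{Kn22} and actions of
symplectic groupoids \cite{Mol}. As far as we know, non-abelian actions
on orbifolds have not been classified, although reduction and cutting
produce them from manifolds. We prove the following.

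\begin{theoremnn}
For every compact connected Lie group, compact multiplicity free
orbifolds are classified by the moment polytope, the principal isotropy
group, and a positive integer on each facet.
\end{theoremnn}

For a torus the integers do not affect the underlying equivariant
topological space. For other groups they do, so the theorem does not
follow by superimposing the two known classifications.

\begin{example}\label{ex:intro}
Let $\SU(2)$ act diagonally on a product $S^2\times S^2$ of spheres of
equal area, and on the weighted projective plane $\mathbb P(1,1,2)$
through the first two coordinates. After scaling, both moment polytopes
are the same interval $[0,b]$, and both principal isotropy groups are
$\{\pm1\}$. Over the endpoint $0$ lies a Lagrangian sphere in the first
case, and a fixed point with structure group $\Z/2\Z$ in the second.
\end{example}

A precise statement needs some vocabulary. Let $K$ be a compact
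connected Lie group with maximal torus $T$ and closed Weyl chamber
$\ft^*_+$. As in \cite{LT}, the orbifold structure groups act faithfully
on the charts. The action of $K$ need not be effective. For a
Hamiltonian $K$-orbifold $M$ with moment map $\phi$, let $\psi(x)$ be
the point where the coadjoint orbit of $\phi(x)$ meets $\ft^*_+$. An
\emph{isomorphism} is an equivariant symplectomorphism that intertwines
the moment maps.

\begin{definition}
The orbifold $M$ is \emph{multiplicity free} if $\psi$ induces a
homeomorphism from $M/K$ onto a convex set $P=P(M)$. Its \emph{lattice}
$\Lambda(M)$ is the group of characters of $T$ that are trivial on the
stabilizer $T_x$, where $\phi(x)$ is in the relative interior $P^\circ$
of $P$. The \emph{label} $m_F$ of a facet $F$ of $P$ is the order of the
structure group of a point over the relative interior of $F$. We call
$(P,\Lambda,(m_F))$ the \emph{labeled polytope} of $M$.
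\end{definition}

If $M$ is compact and connected, then $\psi(M)$ is a convex polytope and
the fibers of $\phi$ are connected \cite{LMTW}, so the definition only
asks that the reduced spaces be points. Given $P$, the lattice and the
principal isotropy group determine each other.

\begin{definition}
A \emph{datum} for a compact connected Lie group $L$ is a pair $(H,V)$,
where $V$ is a Hermitian vector space and $H\subset L\times\U(V)$ is a
closed subgroup such that $\Gamma=H\cap\U(V)$ is finite. Data are
\emph{isomorphic} if they differ by conjugation in $L$ and a unitary
isomorphism. The \emph{model} and the \emph{variety} of a datum are
\[
N=(T^*L\times V)/\!/_0H,\qquad
X=\Spec\C[L^\C\times V]^{H^\C}.
\]
The datum is \emph{spherical} if a Borel subgroup of $L^\C$ has a dense
orbit in $X$.
\end{definition}

The model of a spherical datum is multiplicity free. Its moment image
and its lattice are the cone and the group generated by the highest
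weights of $\C[X]$ (Proposition~\ref{prop:dictionary}).

\begin{definition}
Consider a polytope $P\subset\ft^*_+$, a group $\Lambda$ of weights, and
a positive integer on each facet of $P$. This triple is
\emph{admissible} if for every vertex $a$ there is a spherical datum for
the centralizer $K_a$ whose model has the tangent cone of $P$ at $a$ as
its moment image, has lattice $\Lambda$, and has the given labels.
\end{definition}

\begin{theorem}\label{thm:main}
Let $K$ be a compact connected Lie group.
\begin{enumerate}
\item The labeled polytope of a compact multiplicity free $K$-orbifold
is admissible. All structure groups are abelian, and those over the
relative interior of a facet $F$ are isomorphic to $\Z/m_F\Z$.
\item Two compact multiplicity free $K$-orbifolds are isomorphic if and
only if they have the same labeled polytope.
\item Every admissible triple is the labeled polytope of a compact
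multiplicity free $K$-orbifold.
\end{enumerate}
\end{theorem}

For effective torus actions this is the main theorem of \cite{LT}. For
manifolds all labels are $1$, and (2) is Delzant's conjecture. We prove
(2) without assuming compactness.

The main difficulty is local. Losev's theorem says that a smooth affine
spherical variety is determined by its highest weights. This fails for
quotient singularities: the quadric cone and the smooth quadric in
$\C^3$ have the same weights \cite{Lo}, and they are the local form of
Example~\ref{ex:intro}. We must show that the facet labels remove every
ambiguity of this kind, including those that could be concentrated over
a vertex. By induction, two models with the same labeled cone agree away
from the smallest face. Apart from a few low dimensional cases, torus
bundles on that common part extend over both models, and suitable ones
have smooth total spaces. We then find a level of the torus moment map
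at which the two resulting manifolds can be compared by Losev's theorem.

Several ingredients are borrowed. Losev's theorem is used, not reproved,
and the notion of a hidden divisor is his. Gluing by sheaf cohomology
goes back to \cite{HS,LT} for tori and to \cite{Kn11} in general, and
the proof of Lemma~\ref{lem:independent} follows Knop \cite[\S1.2]{Kn22}.
Our torus bundles are a form of the Cox construction, which Monahan
\cite{Mon} has applied to horospherical varieties with quotient
singularities. Lemma~\ref{lem:nonvanishing} is a variant of the
Kempf--Ness argument.

\part{Local theory}

\section{Normal forms and spherical varieties}

This section fixes notation and lists the results that we quote.

We pass to a finite cover so that $[K,K]$ is simply connected. Nothing
is lost, because an action descends to a finite central quotient exactly
when its lattice consists of weights of that quotient. From now on $L$
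is a compact connected group with simply connected derived group, for
instance some $K_a$. We write $G=L^\C$, and $B\subset G$ is the Borel
subgroup. We fix invariant inner products, and put $M_U=\psi^{-1}(U)$.
An \emph{open face} is the relative interior of a face.

Let $(H,V)$ be a datum for $L$. Write $h\mapsto\bar h$ for the projection
to $L$, and $\bar H$ for its image. Then
\[
N=L\times_H(\fh^\perp\times V),\qquad
\phi[g,p,v]=\Ad^*_g\bigl(p+\phi_V(v)\bigr),
\]
where $\fl^*=\fh^\perp\oplus\fh^*$ and $\phi_V$ is the quadratic moment
map of $V$. The structure group at $[g,p,v]$ is the stabilizer
$\Gamma_v$. We call the datum \emph{smooth} if $\Gamma$ is trivial. The
orbit of $[1,0,0]$ is the \emph{base orbit}. The dilations
\[
\delta_t[g,p,v]=[g,t^2p,tv]
\]
multiply both the symplectic form and the moment map by $t^2$.

Let $x$ be a point of a Hamiltonian $K$-orbifold with
$\phi(x)=a\in\ft^*_+$, and let $L=K_a$. By the cross-section theorem
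\cite[\S3]{LMTW}, a neighborhood of $Kx$ is induced from a Hamiltonian
$L$-orbifold $R$. The symplectic slice $V$ at $x$ and the extension $H$
of $K_x$ by the structure group form a datum for $L$, the \emph{local
datum} at $x$. By \cite[\S3]{LT}, a neighborhood of $Lx$ in $(R,\phi-a)$
is isomorphic to a neighborhood of the base orbit in its model. So two
orbits over $a$ have isomorphic neighborhoods exactly when their local
data are isomorphic. By induction from $K_a$ to $K$, every datum for
$K_a$ occurs as a local datum.

Suppose that $M$ is multiplicity free. The principal cross-section
\cite[\S3]{LMTW} is then a toric orbifold, and the derived group of the
centralizer of $P$ acts trivially on it. Hence $\Lambda=\Lambda(M)$
spans the vector space parallel to $P$, and $\phi^{-1}(P^\circ)\to
P^\circ$ is a principal bundle of manifolds for the torus
$A=\Hom(\Lambda,\U(1))$. The union of the $K$-orbits through
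$\phi^{-1}(P^\circ)$ is dense.

Now let $X$ be a normal affine $G$-variety. It is \emph{spherical}, that
is, $B$ has a dense orbit, exactly when $\C[X]$ is a multiplicity free
$G$-module. Assume this. The highest weights generate a cone $C(X)$ and
a lattice $\Lambda(X)$, and
$\C[X]=\bigoplus V_\lambda$ over $\lambda\in C(X)\cap\Lambda(X)$. For
$\lambda\in\Lambda(X)$ let $f_\lambda$ be a rational $B$-eigenfunction
of weight $\lambda$. Each of the finitely many $B$-stable prime divisors
$D$ defines a linear form $\rho_D(\lambda)=\operatorname{ord}_Df_\lambda$,
and $C(X)$ is cut out of $\Lambda(X)_\R$ by the inequalities
$\rho_D\ge0$. We need five more facts. Signs and factors of $2\pi$ are
normalized so that (S4) holds as stated.

\begin{enumerate}
\item[(S1)] (Luna; see \cite[\S3]{Lo}.) If $D$ is not $G$-stable, there
is a simple root $\alpha$ with one of the following properties. Either
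$\alpha^\vee$ restricts to $\rho_D$ or $2\rho_D$ on $\Lambda(X)$; or
$\alpha\in\Lambda(X)$, the coroot restricts to $\rho_D+\rho_{D'}$ for a
second divisor $D'$, and $\rho_E(\alpha)\le0$ for all $E\ne D,D'$.

\item[(S2)] A \emph{tail} is a weight $\lambda+\mu-\nu$ with
$V_\nu\subset V_\lambda V_\mu$. Tails are sums of simple roots, and they
generate a free monoid \cite{Kn96,AC}. Its basis $\Sigma(X)$ is linearly
independent and has pairwise non-positive inner products. The reflection
of $\Lambda(X)_\R$ in an element of $\Sigma(X)$ is the restriction of an
element of the Weyl group of $G$ \cite{Br2,Kn94}. A $G$-automorphism of
$X$ acts on each $V_\lambda$ by a scalar, and this identifies the group
of $G$-automorphisms with $\Hom(\Lambda(X)/\Z\Sigma(X),\C^\times)$.

\item[(S3)] (Localization; see \cite[\S5]{Lo}.) Let
$\lambda\in C(X)\cap\Lambda(X)$, and let $U_\lambda$ be the unipotent
radical of $BG_\lambda$. Then
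$X(\lambda)=\Spec\C[X]^{U_\lambda}[f_\lambda^{-1}]$ is an affine
spherical $G_\lambda$-variety with lattice $\Lambda(X)$ and cone
$C(X)+\R\lambda$. It is smooth if $X$ is.

\item[(S4)] (\cite{Br1,Sj}; see \cite[\S2]{Kn11}.) The model of a
\emph{smooth} spherical datum is multiplicity free, with moment image
$C(X)$ and lattice $\Lambda(X)$. The references give this near the base
orbit, and the dilations give it everywhere.

\item[(S5)] (Losev \cite[Theorem 1.3]{Lo}.) Smooth affine spherical
$G$-varieties with the same cone and lattice are isomorphic.
Consequently \cite[\S2]{Kn11}, smooth spherical data with the same cone
and lattice are isomorphic.
\end{enumerate}

\section{Local models for multiplicity free orbifolds}

Here we extend (S4) to all data, by showing that every spherical model
is a torus quotient of a smooth one.

The polar decomposition identifies $T^*L\times V$ with $G\times V$. In
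this way elements of $\C[X]$ become functions on $N$.

\begin{lemma}\label{lem:nonvanishing}
For any datum, a highest weight vector $f\in\C[X]$ of weight $\lambda$
is non-zero at some point of $\phi^{-1}(\lambda)\subset N$.
\end{lemma}

\begin{proof}
The moment map $(\Phi_L,\Phi_H)$ of $G\times V$ is obtained by
differentiating an invariant potential
$\beta(ke^{i\xi},v)=c_1|\xi|^2+c_2|v|^2$, with $c_1,c_2>0$, in the
imaginary directions of $\fl^\C\oplus\fh^\C$. Since $\log|f|$ is bounded
above by a linear function of $|\xi|$ and $|v|$, the function
$\beta-\log|f|$ has a minimum at a point $y$ with $f(y)\ne0$.
Differentiation along $i\fh$ gives $\Phi_H(y)=0$, so $y$ defines a point
of $N$. As $\zeta_1+i\zeta_2$ runs over the nilradical of the Lie
algebra of $B$, with $\zeta_j\in\fl$, the element $\zeta_2$ runs over
$\ft^\perp$. Differentiation in these directions gives
$\Phi_L(y)\in\ft^*$. Finally, differentiation along $i\ft$ gives
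$\Phi_L(y)=\lambda$.
\end{proof}

\begin{lemma}\label{lem:characters}
Let $(H,V)$ be spherical. Then $\Gamma$ acts on each irreducible summand
of $V$ through a character that extends to $H$. In particular $\Gamma$
is central in $H$, and the characters of $H$ separate its points.
\end{lemma}

\begin{proof}
In this proof $H$ and $\bar H$ denote the complexified groups. Conjugate
$B$ so that $B\bar H$ is open in $G$, and let $B_H\subset H$ be the
preimage of $B\cap\bar H$. Then $B_H$ contains $\Gamma$, and its identity
component $B_H^\circ$ is solvable and has a dense orbit in $V$. The sets
$B\bar h\bar H^\circ$, $h\in H$, are open double cosets in $G$, so they
coincide. Hence $H=H^\circ B_H$.

Let $V_0\subset V^*$ be an irreducible submodule, and let $\ell\in V_0$
be an eigenvector of $B_H^\circ$ with character $\vartheta$. A power of
$\vartheta$ is pulled back from a character of $B$, and so is invariant
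under conjugation by $B_H$. As $B_H^\circ$ is connected, $\vartheta$ is
invariant too. For $b\in B_H$ the ratio $b\ell/\ell$ is therefore a
$B_H^\circ$-invariant rational function on $V$, hence a constant. So
$\ell$ is an eigenvector of $B_H$. Let $\gamma$ be its character on
$\Gamma$. The finite normal subgroup $\Gamma$ commutes with $H^\circ$,
and $H^\circ\ell$ spans $V_0$. Thus $\Gamma$ acts on all of $V_0$ by
$\gamma$.

If $\dim V_0=1$, the action of $H$ on $V_0$ extends $\gamma$. Otherwise
consider the smooth $G$-variety $G\times_{\bar H}\mathbb P(V_0^*)$. The
hyperplane $\{\ell=0\}$ is stable under $B\cap\bar H$, so it sweeps out
a divisor over the open $B$-orbit of $G/\bar H$. The closure of this
divisor defines a line bundle that restricts to $\mathcal O(1)$ on the
fiber over the base point. Since $[G,G]$ is simply connected, the line
bundle has a $G$-linearization \cite{KKLV}. This gives a linear action
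of $\bar H$ on $H^0(\mathbb P(V_0^*),\mathcal O(1))=V_0$ which induces
the same projective action as $H$. The two actions differ by a character
of $H$, and that character extends $\gamma$.

The last assertion holds because $\Gamma$ acts faithfully on $V$.
\end{proof}

So for a spherical datum there are a torus $S$ and a homomorphism
$\chi:H\to S$ that is injective on $\Gamma$. The graph of $\chi$ makes
$(H,V)$ into a \emph{smooth} spherical datum for $\wt L=L\times S$. We
call it a \emph{lift}, and mark its invariants with a tilde. The torus
$S^\C$ acts on $\wt X$ with finite stabilizers, and $X=\wt X/S^\C$. The
zero level of the $S$-moment map on $\wt N$ is the manifold
\[
Q=\wt L\times_H(\fh^\perp\times V),\qquad \fh^\perp\subset\fl^*,
\]
and $Q\to N=Q/S$ is an $L$-equivariant principal $S$-orbibundle. The
symplectic slice of $\wt N$ at a point of $Q$ is the symplectic slice of
$N$ at its image. Hence the local datum of $\wt N$ at such a point is a
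lift of the local datum of $N$, and it depends only on the orbibundle
$Q\to N$ near that orbit.

\begin{proposition}\label{prop:dictionary}
If $\psi$ separates the orbits of $N$, then the datum is spherical.
Conversely, if the datum is spherical, then $N$ is multiplicity free,
with $P(N)=C(X)$ and $\Lambda(N)=\Lambda(X)$. For any lift these equal
$\wt C\cap\ft^*$ and $\wt\Lambda\cap\ft^*$.
\end{proposition}

\begin{proof}
If $\psi$ separates orbits, a non-empty fiber $\phi^{-1}(\lambda)$ is a
single $L_\lambda$-orbit. Highest weight vectors of weight $\lambda$
transform by a character along it. By Lemma~\ref{lem:nonvanishing},
evaluation at one of its points is injective on the space of these
vectors. So $\C[X]$ is multiplicity free.

Conversely, choose a lift and apply (S4) to it. Then $\psi$ maps
$N/L=Q/\wt L$ homeomorphically onto $\wt C\cap\ft^*$. The highest
weights of $\C[X]=\C[\wt X]^{S}$ are the points of
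$\wt C\cap\wt\Lambda\cap\ft^*$, so this cone is $C(X)$. The annihilator
of $\fh$ in $\fl^*\oplus\fs^*$ projects onto $\fs^*$, and therefore so
does $\wt C$. Hence $\ft^*$ meets the relative interior of $\wt C$, and
$\Lambda(X)=\wt\Lambda\cap\ft^*$. The stabilizer in $T$ of a point of
$N$ is the projection of the stabilizer in $T\times S$ of a point of $Q$
above it. Thus $\Lambda(N)=\wt\Lambda\cap\ft^*$ as well.
\end{proof}

For a spherical datum put $C=C(X)$ and $\Lambda=\Lambda(X)$. Let
$C_0=C\cap(-C)$ be the smallest face of $C$, and let
$d=\dim C-\dim C_0$.

\begin{lemma}\label{lem:lineality}
The space $C_0$ is spanned by the characters of $L$ that are trivial on
$\bar H$; these characters form $\Lambda\cap C_0$. Write
$\fh^\perp=C_0\oplus\fq$ and $W=\fq\oplus V$. Then
$\fq\cong[\fl,\fl]/([\fl,\fl]\cap\fh)$, $d=\dim W/H$, and
\[
N_*:=N_{C\setminus C_0}=L\times_H\bigl(C_0\times(W\setminus0)\bigr).
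\]
The local datum of $N$ at every point of $C_0$ is $(H,V)$.
\end{lemma}

\begin{proof}
A weight $\lambda\in\Lambda$ lies in $C_0$ exactly when $f_\lambda$ is a
unit. The units of $\C[G\times V]$ are the multiples of characters of
$G$. This proves the first claim. So $C_0$ is the intersection of
$\fh^\perp$ with the annihilator of $[\fl,\fl]$, which gives the formula
for $\fq$. Translation of $p$ by an element of $C_0$ is an equivariant
symplectomorphism of $N$ that shifts $\phi$ by that element. The
remaining claims follow, since $N/L=C_0\times W/H$ is homeomorphic to
$C$.
\end{proof}

\begin{lemma}\label{lem:localization}
Let $b\in C$, and let $X_b$ be the variety of the local datum of $N$ at
$b$. Then $\Sigma(X_b)=\{\sigma\in\Sigma(X):(\sigma,b)=0\}$.
\end{lemma}

\begin{proof}
Choose $\lambda\in\Lambda$ in the open face of $C$ that contains $b$,
and choose a lift. Then $G_\lambda=G_b$, and $\lambda$ and $b$ lie in
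the same open face of $\wt C$. By (S3) and (S4), the smooth varieties
$\wt X(\lambda)$ and $\wt X_b$ both have lattice $\wt\Lambda$ and cone
$\wt C+\R b$. They are isomorphic by (S5). Taking $S$-invariants gives
$X_b\cong X(\lambda)$.

The simple $G_\lambda$-module $V_\mu^{U_\lambda}$ is the sum of the
weight spaces of $V_\mu$ whose weights differ from $\mu$ by roots of
$G_\lambda$. Therefore $V_\nu^{U_\lambda}\subset
V_\mu^{U_\lambda}V_{\mu'}^{U_\lambda}$ exactly when
$V_\nu\subset V_\mu V_{\mu'}$ and $\mu+\mu'-\nu$ is a sum of simple
roots of $G_\lambda$. Inverting $f_\lambda$ creates no new tails. So the
tails of $X_b$ are the tails of $X$ that are orthogonal to $b$. Since
$(\,\cdot\,,b)$ is non-negative on all tails, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:local}
Let $M$ be multiplicity free and let $a\in P$. The local datum at $a$ is
spherical. Its cone is the tangent cone of $P$ at $a$, its lattice is
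$\Lambda(M)$, and its isomorphism class depends only on the open face
that contains $a$. Let $\Sigma_a$ be the set $\Sigma$ of its variety.
Then $\Sigma_a$ is orthogonal to $a$, and for $b\in P$ near $a$,
\begin{equation}\label{eq:coherence}
\Sigma_b=\{\sigma\in\Sigma_a:(\sigma,b)=0\}.
\end{equation}
\end{corollary}

\begin{proof}
On the model, $\psi$ separates the orbits near the base orbit, hence
everywhere by dilation. Now apply Proposition~\ref{prop:dictionary} and
Lemmas~\ref{lem:lineality} and~\ref{lem:localization}. The elements of
$\Sigma_a$ are sums of roots of $K_a$, so they are orthogonal to $a$.
\end{proof}

In particular $P$ is locally polyhedral, the labels are well defined,
and the structure groups are abelian.

\section{Automorphisms of local models}

Next we find all automorphisms of a multiplicity free orbifold near an
orbit. For manifolds Knop \cite{Kn11} does this with group schemes; we
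use the dilations.

An automorphism of $M_U$ preserves the principal $A$-bundle
$\phi^{-1}(U\cap P^\circ)$ and each of its fibers. It acts there by a
smooth function $s:U\cap P^\circ\to A$, and by density it is determined
by $s$. In particular automorphisms commute. We call an automorphism
\emph{constant} if $s$ is locally constant. An invariant smooth function
$f$ descends to a function on $U$ that is smooth on $U\cap P^\circ$. Its
Hamiltonian flow is tangent to the orbits, and the time one map is the
automorphism with $s=\exp(df)$, where $df$ takes values in the Lie
algebra $\fa$ of $A$.

\begin{proposition}\label{prop:aut}
Let $M$ be multiplicity free and let $a\in P$.
\begin{enumerate}
\item The germs at $a$ of constant automorphisms form the subgroup
$\{t\in A:\sigma(t)=1\text{ for all }\sigma\in\Sigma_a\}$.
\item Every germ of an automorphism at $a$ is the product of a constant
one and the time one map of an invariant function.
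\item An affine function on $P$ with linear part $\xi\in\fa$ pulls back
to a smooth function near $\psi^{-1}(a)$ exactly when $\sigma(\xi)=0$
for all $\sigma\in\Sigma_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the normal form we may assume that $M=N$ is a spherical model and
$a=0$. Let $\widehat H$ be the normalizer of $H$ in $L\times\U(V)$. The
compact group $\mathfrak A=\widehat H/H$ acts on $N$ by the \emph{linear}
automorphisms
\[
(n,u)\cdot[g,p,v]=[gn^{-1},\Ad^*_np,uv].
\]
It acts faithfully on $X$ by $[g,v]\mapsto[gn^{-1},uv]$, compatibly with
the restriction of functions from $X$ to $N$.

\emph{Step 1: $\mathfrak A$ is the subgroup
$\Hom(\Lambda/\Z\Sigma(X),\U(1))$ of the automorphisms of $X$.}
Let $\tau$ be a $G$-automorphism of $X$. By (S2) it preserves each
$G$-stable subvariety, and it commutes with scalar multiplication on
$V$. So it covers an automorphism of $G/\bar H^\C$, and
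$\tau[g,v]=[gn^{-1},\tau_1v]$. Here $n$ normalizes $\bar H^\C$, and
$\tau_1$ is an automorphism of $V/\Gamma$ that commutes with scalars.

Since $\Gamma$ is central in $H$, the mirror of any reflection in
$\Gamma$ sweeps out a $G$-stable divisor of $X$. Thus $\tau_1$ preserves
each branch divisor of $\pi:V\to V/\Gamma$. The normalized pull-back of
$\pi$ along $\tau_1\circ\pi$ is then unramified in codimension one. By
purity it is a covering of $V$, and so it is trivial. Hence $\tau_1$
lifts to an automorphism $u$ of $V$, unique up to $\Gamma$. By
continuity $u$ commutes with scalars, so it is linear, and $(n,u)$
normalizes $H^\C$. The normalizer of $H^\C$ in
$G\times\operatorname{GL}(V)$ is $\widehat H^\C$. So the automorphism
group of $X$ is $\mathfrak A^\C$, and the claim follows from (S2).

\emph{Step 2: linear automorphisms are constant, and the resulting map
$\mathfrak A\to A$ is the inclusion of Step 1.}
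For $b\in C^\circ$, the group $\mathfrak A$ acts on $\phi^{-1}(b)$
through a homomorphism to $A$. A continuous family of homomorphisms from
a compact group to a torus is constant. Take $b\in\Lambda\cap C^\circ$.
Every regular $f_\lambda$ divides a power of $f_b$, so by
Lemma~\ref{lem:nonvanishing} it does not vanish on $\phi^{-1}(b)$. An
element that acts on this fiber as $t\in A$ therefore multiplies
$f_\lambda$ by $\lambda(t)$.

\emph{Step 3: linearization.}
Let $\Theta$ be an automorphism of $N_U$, where $U$ is a convex
neighborhood of $0$ in $C$. For $0<t\le1$ the map
$\Theta_t=\delta_t^{-1}\Theta\delta_t$ is also an automorphism of $N_U$.
As $\Theta$ preserves the base orbit, for small $(p,v)$ we can write
\[
\Theta[g,p,v]=[g\,\gamma(p,v),\,p'(p,v),\,v'(p,v)],
\]
where $\gamma,p',v'$ are smooth, $p'$ and $v'$ vanish at the origin, and
$\gamma(0,0)=n^{-1}$ for some $n\in L$. Since $\Theta$ preserves $\phi$,
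\begin{equation}\label{eq:pprime}
p'=\Ad^*_{\gamma^{-1}}\bigl(p+\phi_V(v)\bigr)-\phi_V(v').
\end{equation}
Thus $v'(t^2p,tv)=O(t)$ and $p'(t^2p,tv)=O(t^2)$. By Hadamard's lemma
$\Theta_t$ extends smoothly to $t=0$. The limit has the form
$\Theta_0[g,p,v]=[gn^{-1},p_0(p,v),uv]$, where $u$ is the real linear
map $\partial v'/\partial v$ at the origin.

The map $\Theta_0$ preserves the symplectic form. Restricting to $g=1$
shows that $u$ is symplectic. Since $\Theta_0$ is well defined on $N$,
the pair $(n,u)$ normalizes $H$. The $H$-invariant compatible complex
structures on $V$ are parametrized by an open subset of $(S^2V^*)^H$,
and this space is zero because $\C[V]^H=\C[X]^G=\C$. Hence $u$ is
unitary, and $(n,u)\in\widehat H$. Now \eqref{eq:pprime} gives
$p_0=\Ad_n^*p$. So $\Theta_0$ is a linear automorphism.

\emph{Step 4: conclusion.}
If $\Theta$ is constant then $\Theta_t=\Theta$ for all $t$, so $\Theta$
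is linear. With Steps 1 and 2 this proves (1).

In general $\Theta_0^{-1}\Theta_t$ is a smooth path of automorphisms
that starts at the identity. Let $Y_t$ be its generating vector field.
The one-form $\iota(Y_t)\omega$ is closed and invariant, and it vanishes
along orbits because $Y_t$ preserves $\phi$. The dilations retract $N_U$
onto the base orbit. So the homotopy formula shows that $Y_t$ has an
invariant Hamiltonian $f_t$ that depends smoothly on $t$. Over
$U\cap C^\circ$ the map $\Theta_0^{-1}\Theta$ acts by
$\exp\int_0^1df_t\,dt$. It is therefore the time one map of
$\int_0^1f_t\,dt$. This proves (2).

If an affine function with linear part $\xi$ is smooth, its flow
consists of the constant automorphisms $\exp(r\xi)$, so $\sigma(\xi)=0$
for $\sigma\in\Sigma_a$ by (1). Conversely, if all $\sigma(\xi)$ vanish,
then $\exp(r\xi)$ is a one-parameter subgroup of $\mathfrak A$. By the
previous paragraph it has an invariant Hamiltonian, whose differential
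on $C^\circ$ is $\xi$. This proves (3).
\end{proof}

\part{The classification}

\section{From local to global}

We now show that the sheaf of automorphisms has no higher cohomology, so
that there is no obstruction to gluing.

A \emph{compatible family} over a convex set $P\subset\ft^*_+$ consists
of a cover of $P$ by relatively open convex sets $U_i$, and multiplicity
free orbifolds $M_i$ with $P(M_i)=U_i$ and a common lattice, such that
$M_i$ and $M_j$ are locally isomorphic over $U_i\cap U_j$. A single
multiplicity free orbifold is an example. A compatible family defines a
set $\Sigma_a$ for each $a\in P$.

\begin{lemma}\label{lem:independent}
The set $\Sigma=\bigcup_{a\in P}\Sigma_a$ is linearly independent. For
$\sigma\in\Sigma$, the set $P_\sigma=\{a\in P:\sigma\in\Sigma_a\}$ is
equal to $P\cap\sigma^\perp$.
\end{lemma}

\begin{proof}
By \eqref{eq:coherence}, $P_\sigma$ is open and closed in the convex set
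$P\cap\sigma^\perp$. This proves the second claim. The elements of
$\Sigma$ are sums of simple roots, so they lie in an open half-space.
It therefore suffices to show that $(\sigma,\tau)\le0$ for distinct
$\sigma,\tau\in\Sigma$.

If $P_\sigma$ meets $P_\tau$, this follows from (S2). Suppose they do
not meet. Then $\sigma$ and $\tau$ are not proportional. For
$a\in P_\sigma$, (S2) gives an element of the Weyl group of $K_a$ that
acts on the affine span of $P$ as the reflection in $\sigma^\perp$. The
same holds for $\tau$. So the two reflections generate a finite dihedral
group, whose orbits lie in orbits of the Weyl group of $K$. No two
points of $P$ are conjugate, so $P$ lies in one closed chamber of the
dihedral group. Each of the two mirrors meets this chamber at a point
that is not on the other mirror. Hence they are its two walls. Since
$\sigma$ and $\tau$ are non-negative on $P$, they are the inward
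normals, and $(\sigma,\tau)\le0$.
\end{proof}

Let $\cA$ be the sheaf of automorphisms on $P$, and $\cN\subset\cA$ the
subsheaf of constant ones. Let $\cC$ be the sheaf of invariant smooth
functions, and $\cL\subset\cC$ the subsheaf of those that are locally
affine on $P$. Sections of these sheaves are functions on $P$ or on
$P^\circ$, and isomorphisms of orbifolds preserve this description. So
the sheaves are well defined for any compatible family.

\begin{proposition}\label{prop:vanishing}
For a compatible family over $P$, we have $H^i(P,\cA)=0$ for all $i>0$.
\end{proposition}

\begin{proof}
For a closed set $Z\subset P$ and an abelian group $E$, let $E_Z$ be the
constant sheaf on $Z$, extended by zero. By Proposition~\ref{prop:aut}
and Lemma~\ref{lem:independent} there are exact sequences
\begin{gather*}
0\to\cN\to A_P\to\bigoplus_{\sigma\in\Sigma}\U(1)_{P_\sigma}\to0,\qquad
0\to\cL\to(\R\oplus\fa)_P\to\bigoplus_{\sigma\in\Sigma}\R_{P_\sigma}\to0,\\
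0\to\cL\to\cC\oplus\cN\to\cA\to0.
\end{gather*}
The first two are given by evaluating the elements of $\Sigma$. In the
third, $(f,t)$ maps to $\exp(df)\,t$. As $\Sigma$ is linearly
independent, the last maps in the first two sequences are onto, both on
stalks and on global sections. The sets $P$ and $P_\sigma$ are convex,
so their constant sheaves have no higher cohomology. Hence neither do
$\cN$ and $\cL$. The sheaf $\cC$ is fine, because invariant functions on
$\fk^*$ supply partitions of unity. The third sequence now gives the
result.
\end{proof}

\begin{corollary}\label{cor:glue}
Two multiplicity free orbifolds with the same moment image $P$ that are
locally isomorphic over $P$ are isomorphic.
\end{corollary}

\begin{proof}
Their local isomorphisms form an $\cA$-torsor, and $H^1(P,\cA)=0$.
\end{proof}

\section{Uniqueness}

The goal of this section is the following extension of (S5) to
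orbifolds.

\begin{theorem}\label{thm:local}
Two spherical data for $L$ whose models have the same cone, the same
lattice and the same labels are isomorphic.
\end{theorem}

We use the notation of Lemma~\ref{lem:lineality}, with primes for the
second datum. The proof is by induction on $d$. We begin with two lemmas
that dispose of small cases.

\begin{lemma}\label{lem:rankone}
Let $(H,V)$ be spherical with $d=1$ and $m=|\Gamma|>1$. Then $\Gamma$ is
cyclic, and the datum is determined by $C$, $\Lambda$ and $m$.
\end{lemma}

\begin{proof}
Since $\Gamma\ne1$, we have $V\ne0$. The dilations act transitively on
$(C\setminus C_0)/C_0$, and hence on $(W\setminus0)/H$. So $\fq=0$ and
$V$ is irreducible. By Lemma~\ref{lem:characters}, $\Gamma$ is the group
of $m$th roots of unity, acting as scalars. By
Lemma~\ref{lem:lineality}, $\bar H$ contains $[L,L]$, and so it is the
common kernel of the characters in $\Lambda\cap C_0$.

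The ring $\C[X]$ is graded, and its part of degree $k$ is induced from
the $\bar H$-module $S^{km}V^*$. The degree of $V_\lambda$ is additive in
$\lambda$, vanishes on $\Lambda\cap C_0$, and takes the value $1$. So
the part of degree $1$ is the sum of the $V_{\lambda+\mu}$ with
$\mu\in\Lambda\cap C_0$, where $\lambda\in\Lambda\cap C$ generates
$\Lambda/(\Lambda\cap C_0)\cong\Z$. Frobenius reciprocity gives
$S^mV^*\cong V_\lambda|_{\bar H}$.

The simply connected group $[L,L]$ has a unique lift to $H$. It acts
irreducibly on $S^mV^*$. Hence it acts irreducibly on $V^*$, with
highest weight the restriction of $\lambda/m$. This determines $V$ as an
$[L,L]$-module. The group $H$ is generated by $[L,L]$ and the pairs
$(z,u)\in H$ with $z$ central in $L$. By uniqueness of the lift, such a
$u$ commutes with $[L,L]$, so it is a scalar. It satisfies
$u^{-m}=\lambda(z)$, and all $m$ solutions occur. This determines $H$.
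\end{proof}

\begin{lemma}\label{lem:small}
Suppose that two spherical data have the same cone, that $d\ge2$, and
that $N_*\cong N'_*$. If $\dim_\R W\le3$, then both data are smooth.
\end{lemma}

\begin{proof}
A compact semisimple Lie algebra has no subalgebra of codimension one
and no ideal of codimension two. So $\dim\fq\ne1$, and if $\dim\fq=2$
then $H$ is transitive on the unit circle of $\fq$. If $V\ne0$, then
$V=\C$ and $\fq=0$; as $\C[V]^H=\C$, the group $H$ is transitive on the
unit circle of $V$. Since $\dim W/H=d\ge2$, the only possibility is
$V=0$ and $\dim\fq=3$. In particular $\Gamma=1$.

So $N_*$ is a manifold, homotopy equivalent to the sphere bundle of a
vector bundle of rank three over $L/\bar H$. The boundary map
$\pi_3(L/\bar H)\to\pi_2(S^2)$ factors through
$\pi_2(\operatorname{O}(3))=0$. Hence $\pi_2(N_*)\ne0$.

Suppose that $\Gamma'\ne1$. As $N'_*$ is a manifold, $\Gamma'$ acts
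freely on $W'\setminus0$. But $\Gamma'$ fixes $\fq'$, so $\fq'=0$. Then
$L/\bar H'$ is a torus, and $N'_*$ is a bundle over it with fiber
$C_0\times(V'\setminus0)/\Gamma'$. This gives $\pi_2(N'_*)=0$, a
contradiction.
\end{proof}

Call a simple root $\alpha$ of $L$ \emph{hidden} if $\alpha^\vee>0$ on
$C\setminus C_0$. For a lift and a point $b\in\wt C$, let
$\wt C_b=\wt C+\R b$ be the tangent cone at $b$. The next lemma finds a
point of $\wt C$ whose tangent cone can be read off away from $C_0$, but
whose orbit still remembers the whole datum.

\begin{lemma}\label{lem:eta}
Let $(H,V)$ be spherical with $d\ge2$, and fix a lift. Let
$\eta\in\ft^*\oplus\fs^*$ satisfy $\pm\eta\in\wt C_b$ for every
$b\in C\setminus C_0$, and $\alpha^\vee(\eta)>0$ for every hidden root
$\alpha$. Then:
\begin{enumerate}
\item $\eta\in\wt C$, and $\wt C_\eta=\bigcap_{b\in C\setminus C_0}\wt C_b$.
\item The orbit of $\wt N$ over $\eta$ contains a point with stabilizer
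$H\subset\wt L$ at which the tangent space is isomorphic, as a
symplectic representation of $H$, to $(\wt\fl/\fh)\otimes\C\oplus V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the prime divisors of $\wt X$ that are stable under
$B\times S^\C$. Call such a divisor $D$ \emph{visible} if $\rho_D$
vanishes at some $b\in C\setminus C_0$, and \emph{hidden} otherwise. If
$D$ is visible, then $\rho_D\ge0$ on $\wt C_b$, so $\rho_D(\eta)=0$.
Since $d\ge2$, no facet of $C$ lies in $C_0$. Hence the visible divisors
suffice to cut $C$ out of $\Lambda_\R$.

We claim that $\rho_D(\eta)>0$ for hidden $D$. First we show that a
$G$-stable divisor $D$ is visible. It is the preimage of a $G$-stable
prime divisor $D_0$ of $X$. As $X$ is normal and affine, the $G$-module
$\C[X\setminus D_0]$ is strictly larger than $\C[X]$. So there is a
$\lambda\in\Lambda$ with $\rho_D(\lambda)<0$ and $\rho_E(\lambda)\ge0$
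for all $E\ne D$. The inequality $\rho_D\ge0$ is thus needed to define
$C$. It vanishes on a facet, and $D$ is visible.

So (S1) applies to a hidden $D$ and gives a simple root $\alpha$. In
each case $\alpha^\vee\ge\rho_D$ on $C$. Hence $\alpha$ is hidden and
$\alpha^\vee(\eta)>0$. This proves the claim, except in the case
$\alpha^\vee=\rho_D+\rho_{D'}$. In that case
$\alpha\in\wt\Lambda\cap\ft^*=\Lambda$. The coroot is non-negative on
$C$, so on $\Lambda_\R$ it is a non-negative combination of the forms
$\rho_E$ with $E$ visible. Since $\alpha^\vee(\alpha)=2$, some visible
$E$ has $\rho_E(\alpha)>0$. By (S1), $E=D'$. Therefore
$\rho_{D'}(\eta)=0$ and $\rho_D(\eta)=\alpha^\vee(\eta)>0$.

We have shown that $\eta\in\wt C$, and that $\rho_D(\eta)=0$ exactly for
the visible $D$. This proves (1).

For (2), let $H_\eta$ be the stabilizer of a point over $\eta$. Like
every stabilizer in $\wt N$, it is conjugate to a subgroup of $H$. The
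annihilator of $\fh$ in $\wt\fl^*$ maps onto $\fs^*$. By averaging, it
contains an $H$-fixed vector $p$ with the same $\fs^*$-component as
$\eta$. The point $y=[1,p,0]$ has stabilizer $H$. The difference
$c=\psi(y)-\eta$ lies in $\wt\Lambda_\R\cap\ft^*=\Lambda_\R$, and it
satisfies the visible inequalities. So $c\in C$. The points $\eta+rc$
with $r>0$ lie in a single open face of $\wt C$, and hence have
isomorphic local data by Corollary~\ref{cor:local}. Taking $r=1$ and $r$
small, we see that $H$ is conjugate to a subgroup of $H_\eta$. Thus the
two compact groups are conjugate.

The orbit over $\eta$ therefore contains a point $[1,w]$ with $w$ fixed
by $H$. The path $[1,rw]$, $0\le r\le1$, consists of $H$-fixed points,
so the isomorphism class of the tangent representation is constant along
it. At $r=0$ this representation is $(\wt\fl/\fh)\otimes\C\oplus V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
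We induct on $d$, for all $L$ at once. If $d=0$, then $W=W'=0$, so both
data are smooth and (S5) applies. If $d=1$, then $C_0$ is a facet, and
its label is $|\Gamma|=|\Gamma'|$. We apply (S5) or
Lemma~\ref{lem:rankone}.

Let $d\ge2$. At a point of $C\setminus C_0$, the local data of $N$ and
$N'$ have the same cone, lattice and labels, and a smaller value of $d$.
By induction they are isomorphic. The set $C\setminus C_0$ is convex, so
Corollary~\ref{cor:glue} gives an isomorphism $\Psi:N_*\to N'_*$. By
Lemma~\ref{lem:small} and (S5), we may assume that $W$ and $W'$ have
real dimension at least $4$.

\emph{Step 1: extending circle bundles.}
An $L$-equivariant circle orbibundle over $N_*$ is the same thing as an
$H$-equivariant circle bundle over $Y=C_0\times(W\setminus0)$. These are
classified by $H^2_H(Y;\Z)$ \cite{LMS}. As $Y$ is $2$-connected, this
group is $H^2(BH;\Z)=\Hom(H,\U(1))$. So each such orbibundle is
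associated with a unique character of $H$. The same holds for $N'_*$.
Thus $\Psi$ induces a bijection $\chi\mapsto\chi'$ from the characters
of $H$ to those of $H'$.

\emph{Step 2: a special character.}
Let $L_h\subset L$ be the Levi subgroup whose simple roots are those
that are not hidden. Since $[L,L]$ is simply connected, $L_h$ has a
character $\varpi$ with $\alpha^\vee(\varpi)=1$ for every hidden
$\alpha$. For $b\in C\setminus C_0$ we have $L_b\subset L_h$. So the
cross-section theorem gives an equivariant map $N_*\to L/L_h$ that sends
$\phi^{-1}(C\setminus C_0)$ to the base point. Pull back the circle
bundle over $L/L_h$ defined by $\varpi$. By Step 1 the result comes from
a character $\theta$ of $H$. Comparing the actions of stabilizers on
fibers, we get
\begin{equation}\label{eq:theta}
\theta(h)=\varpi(g\bar hg^{-1})\qquad\text{if } w\in Y,\quad
\phi[g,w]\in C\setminus C_0,\quad h\in H_w.
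\end{equation}

\emph{Step 3: matching lifts.}
By Lemma~\ref{lem:characters} there are characters
$\chi_1=\theta,\chi_2,\dots,\chi_r$ of $H$ that separate the points of
$\Gamma$, and such that $\chi'_1,\dots,\chi'_r$ separate the points of
$\Gamma'$. They define lifts of both data, with $S=\U(1)^r$. By
construction $\Psi$ is covered by an equivariant isomorphism between the
restrictions of $Q$ and $Q'$. So $\wt N$ and $\wt N'$ have isomorphic
local data at every $b\in C\setminus C_0$. In particular
\[
\wt\Lambda=\wt\Lambda',\qquad
\wt C_b=\wt C'_b\quad\text{for all } b\in C\setminus C_0 .
\]
Let $e_1$ be the first coordinate character of $S$, and put
$\eta=(\varpi,-e_1)$. The stabilizer of a point $[(g,1),w]\in Q$
consists of the pairs $(g\bar hg^{-1},\chi(h))$ with $h\in H_w$. If the
point has moment value $b\in C\setminus C_0$, then by \eqref{eq:theta}
$\eta$ is a character of $L_b\times S$ that is trivial on this
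stabilizer. Lemma~\ref{lem:lineality}, applied to the local datum at
$b$, gives $\pm\eta\in\wt C_b=\wt C'_b$. So Lemma~\ref{lem:eta} applies
to both lifts, with the same $\eta$.

\emph{Step 4: comparison at $\eta$.}
By Lemma~\ref{lem:eta}(1), $\wt C_\eta=\wt C'_\eta$. The local data of
$\wt N$ and $\wt N'$ at $\eta$ are smooth and have the same cone and
lattice. By (S5), the two orbits over $\eta$ have isomorphic
neighborhoods. By Lemma~\ref{lem:eta}(2), $H$ and $H'$ are conjugate in
$\wt L$, and after conjugating we have
\[
(\wt\fl/\fh)\otimes\C\oplus V\cong(\wt\fl/\fh)\otimes\C\oplus V'
\]
as symplectic representations of $H=H'$. Symplectic representations of a
compact group are isomorphic exactly when the corresponding unitary
representations are. So we may cancel, and $V\cong V'$. The two lifts
are therefore isomorphic. Projecting away $S$ gives an isomorphism of
the original data.
\end{proof}

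\begin{theorem}\label{thm:unique}
Two multiplicity free $K$-orbifolds, compact or not, with the same
moment image, lattice and labels are isomorphic.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:local} and Theorem~\ref{thm:local}, their local
data are isomorphic at each point of $P$. So they are locally isomorphic
over $P$, and Corollary~\ref{cor:glue} applies.
\end{proof}

Isomorphic orbifolds clearly have the same labeled polytope, so this
proves Theorem~\ref{thm:main}(2). Part (1) follows from
Corollary~\ref{cor:local} and Lemmas~\ref{lem:characters}
and~\ref{lem:rankone}.

\section{Existence}

It remains to build an orbifold from an admissible triple. We do this by
gluing local models.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $(P,\Lambda,(m_F))$ be admissible, and let $b\in P$. Choose a vertex
$a$ of the smallest face that contains $b$, and let $N$ be a model for
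$K_a$ as in the definition of admissibility. The local datum of $N$ at
$b-a$ is a spherical datum for $K_b$. Its cone is the tangent cone of
$P$ at $b$, and it has the given lattice and labels. Shift the moment
map of its model by $b$ and induce up to $K$. This gives a multiplicity
free orbifold with the prescribed invariants over a convex open
neighborhood of $b$ in $P$.

Finitely many of these neighborhoods $U_i$ cover $P$. Call the
corresponding orbifolds $M_i$. By Theorem~\ref{thm:unique} there are
isomorphisms $\Theta_{ij}$ from $M_j$ to $M_i$ over $U_i\cap U_j$, and
we may take $\Theta_{ji}=\Theta_{ij}^{-1}$. In particular the $M_i$ form
a compatible family. The automorphisms
$\Theta_{ij}\Theta_{jk}\Theta_{ki}$ form a \v Cech $2$-cocycle with
values in $\cA$. All intersections of the $U_i$ are convex, so
Proposition~\ref{prop:vanishing} applies to them as well as to $P$. By
Leray's theorem the cocycle is a coboundary. After correcting the
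$\Theta_{ij}$ we can therefore glue the $M_i$ to a Hamiltonian
$K$-orbifold $M$. Its orbit space is $P$, so $M$ is Hausdorff, compact
and multiplicity free. It has the given labeled polytope.
\end{proof}

\begin{remark}
Admissibility is a condition at the vertices, of the same kind as Knop's
condition for manifolds. It involves no new list of local models. By
Lemma~\ref{lem:characters}, spherical data for $L$ arise exactly from
the smooth affine spherical $(G\times S^\C)$-varieties on which a torus
$S^\C$ acts effectively and with finite stabilizers. The cone and the
lattice are obtained by intersecting with $\ft^*$, and the labels are
the orders of the stabilizers in $S$. Smooth affine spherical varieties
are classified in \cite{KVS}, and their weight monoids are characterized
combinatorially in \cite{PVS}. For an effective torus action,
\cite[\S6]{LT} shows that the admissible triples are the simple rational
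polytopes with arbitrary labels.
\end{remark}

\begin{example}
Let $K=\SU(2)$, and identify the weight lattice with $\Z\subset\R$. Take
$P=[a,b]$ with $0\le a<b$, and $\Lambda=k\Z$ with $k\ge1$. At a non-zero
endpoint the centralizer is a circle, and every label is allowed.
Suppose that $a=0$, with label $m$. If $m>1$, the proof of
Lemma~\ref{lem:rankone} shows that $V$ has highest weight $k/m$ and that
$H$ is transitive on its unit sphere. So $V=\C^2$ and $m=k$. If $m=1$,
the model is $\C^2$, $T^*S^2$ or $T^*\R\mathbb P^2$, and $k$ is $1$, $2$
or $4$. The triple is thus admissible exactly when $m=k$, or when $m=1$
and $k\in\{2,4\}$. Example~\ref{ex:intro} shows the two possibilities
for $k=2$.
\end{example}

\end{document}
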